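\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}

\title{Subword complexity and the functions it attains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We ask which integer functions are equal, from some point on, to the subword complexity of an infinite word. The known general answers hold only up to a coarse equivalence of growth rates. We show that the exact values are governed by the variation $V(n)$ of the first difference on $[n,2n)$. Every word of complexity $O(n^\alpha)$, $\alpha>1$, has $V(n)=O(n^{\alpha-1}\log n)$, and this is optimal. Conversely, for $\alpha>2$, every integer function obtained from $an^\alpha$ by a perturbation of variation at most $\varepsilon(\alpha)\,an^{\alpha-1}$ is attained by a recurrent word. For $\alpha>2$ we also give a necessary and sufficient condition for being a difference of two complexity functions in $O(n^\alpha)$. Finally, we attain exactly all regular functions that are superquadratic and subexponential. For instance, $\lfloor n^\alpha\rfloor$ is attained for $\alpha>2$ but not for $1<\alpha<2$, and $\lfloor\exp(n^\beta)\rfloor$ is attained for $0<\beta<1$.
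\end{abstract}

\section{Preliminaries}

The subword complexity $p_u(n)$ of an infinite word $u$ counts its factors of length $n$. Morse and Hedlund \cite{MH}, who introduced it, also found the first restriction on it: $p_u$ is either bounded or strictly increasing. Which functions occur as $p_u$ has been a basic question ever since; see the surveys \cite{CN,Fer}.

The known answers are of two kinds. The exact ones concern particular functions, such as ultimately affine functions \cite{Cas97} or the complexity $n^2+n+1$ of billiard words in a cube \cite{AMST}. The general ones are approximate. Cassaigne \cite{Cas02} prescribed the asymptotics of $\log p_u$ in a range of intermediate growth. Greenfeld, Moreira and Zelmanov \cite{GMZ1} proved that every increasing submultiplicative function is the complexity of a recurrent word, up to an equivalence which ignores constant factors in the value and in the argument. This equivalence identifies $\exp(\sqrt n)$ with $\exp(2\sqrt n)$, and it says nothing about the fine behaviour of $p_u$.

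The main known restriction on the fine behaviour is Cassaigne's theorem \cite{Cas96}: if $p_u$ is linear, then its first difference is bounded. Cassaigne, Frid, Puzynina and Zamboni \cite{CFPZ} used it to find markers at which every factor of a word of linear complexity can be cut into two pieces from languages of bounded complexity. They also showed that this characterization does not pass to higher complexities. Neither does Cassaigne's theorem in its obvious form, since the first difference need not be $O(p_u(n)/n)$ \cite{GMZ2}.

We start from the observation that cutting at markers still gives strong information when the complexity is not linear. It bounds the total variation of the first difference (Section~\ref{s:var}). Our main result is that, above quadratic growth, this bound is the only obstruction to attaining the values of a perturbed power $an^\alpha$ exactly, up to a logarithmic factor (Section~\ref{s:poly}). For differences of complexity functions the two bounds match (Section~\ref{s:diff}). Section~\ref{s:int} carries exact realization to all regular subexponential growth rates. To our knowledge, no exact realization theorem of this generality was known.

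Several ideas are borrowed. The sliding count in Lemma~\ref{l:mark} and the greedy choice in Section~\ref{s:poly} adapt arguments of \cite{CFPZ}. Our markers are essentially the synchronizing sets of Kempa and Kociumaka \cite{KK19}. The halving argument of Lemma~\ref{l:trees} is the one used for irreducible LCP values in \cite{KMP,KK20}. The $O(\delta\log\delta)$ bound of \cite{KK20} on the number of such values in a dyadic range is the closest relative of Theorem~\ref{t:var}, and spaced-out binary words give lower bounds there too. Placing freely chosen words between two special letters is a device from the growth theory of algebras \cite{BK,Dr}. Lemma~\ref{l:beta} uses R\'enyi's $\beta$-expansions \cite{Re}.

\section{Second differences and padded languages}

All alphabets are finite. For a set $L$ of words, $p_L(n)$ is the number of its elements of length $n$, and $\gamma_L(n)=p_L(1)+\dots+p_L(n)$. An infinite word is \emph{recurrent} if each of its factors occurs infinitely often. We say that an integer function $f$ is \emph{attained} if there is a recurrent word $u$ with $p_u(n)=f(n)$ for all large $n$.

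We put $\Delta f(n)=f(n)-f(n-1)$, with the convention $f(0)=f(-1)=1$, and
\[V_f(n)=\sum_{n\le m<2n}|\Delta^2f(m)|.\]
Writing $x_+=\max(x,0)$, we have
\[f(n)=1+\sum_{m\ge1}\Delta^2f(m)\,(n-m+1)_+.\]
Note that $(n-m+1)_+$ is the number of windows of length $n$ covering a given interval of length $m$. Such a term contributes to the second difference the indicator $\delta_m$ of the point $m$.

A \emph{core} is a non-empty word which neither begins nor ends with the letter $0$. For a set $\cW$ of cores, the \emph{padded language} $L(\cW)$ consists of $0^*$ and of all factors of the words $0^iW0^j$ with $W\in\cW$. A set $\cB$ of cores is \emph{closed} if every core which is a factor of an element of $\cB$ belongs to $\cB$. In this case the words of $L(\cB)\setminus0^*$ are exactly the words $0^iB0^j$ with $B\in\cB$, and so
\begin{equation}\label{e:closed}
\Delta^2p_{L(\cB)}=p_{\cB}.
\end{equation}

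Fix a closed set $\cB$. A core is \emph{fresh} if it is not in $\cB$, but all cores which are its proper factors are. A core $W$ is a \emph{double} if it contains exactly two occurrences of fresh cores, a prefix $W'$ and a suffix $W''$.

\begin{lemma}\label{l:double}
Let $\cW$ be a set of fresh cores and doubles, such that no fresh core has more than one occurrence in the words of $\cW$ taken together. Then
\[\Delta^2p_{L(\cB\cup\cW)}=p_\cB+\sum_{W\text{ fresh}}\delta_{|W|}+\sum_{W\text{ double}}\bigl(\delta_{|W'|}+\delta_{|W''|}-\delta_{|W|}\bigr),\]
where the sums are over $W\in\cW$.
\end{lemma}
\pf A word is outside $L(\cB)$ if and only if it contains a fresh core. By the assumption, such a word of $L(\cB\cup\cW)$ occurs at exactly one place of exactly one bi-infinite word $\cdots00W00\cdots$ with $W\in\cW$. So it suffices to count the windows covering a fresh core. In a double, a window covers both $W'$ and $W''$ if and only if it covers $W$. \epf

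\begin{example}
For $\cB=\{1\}$ and $i\ne j$, the word $10^i10^j1$ is a double, and it contributes $\delta_{i+2}+\delta_{j+2}-\delta_{i+j+3}$. Thus fresh cores increase the slope of the complexity, and gluing two of them decreases it.
\end{example}

The next lemma passes from padded languages to infinite words without any error term.

\begin{lemma}\label{l:link}
Let $\cW$ and $\cO$ be sets of cores such that
\[\Delta^2p_{L(\cW\cup\cO')}=\Delta^2p_{L(\cW)}+p_{\cO'}\quad\text{for every }\cO'\subseteq\cO.\]
Let $f$ be an integer function, and put $r=\Delta^2f-\Delta^2p_{L(\cW)}$. If $r(m)\to\infty$ and $p_\cO(m)-r(m)\to\infty$, then $f$ is attained.
\end{lemma}
\pf Add a new letter $z$ to $\cW$; this changes only $r(1)$.

First we reduce to the case where $0\le r\le p_\cO$ everywhere. Replace $r$ by $0$ at the finitely many points where this fails. For large $n$, the sum $\sum_m r(m)(n-m+1)_+$ decreases by $An+A'$ for some integers $A,A'$. Adding
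\[A(2\delta_m-\delta_{2m-1})+A'(\delta_m-\delta_{m+1})\]
to $r$ restores that sum for large $n$, and it preserves the two inequalities if $m$ is large enough. In total we have changed only finitely many values of $f$.

Call a word \emph{mixed} if it contains $z$ and at least one more non-zero letter, possibly another $z$. For a core $U$ with $\nu$ non-zero letters, let $H_U(n)$ be the number of mixed words of length $n$ in $L(\{U\})$, with $H_U(n)=0$ for $n\le0$. Every mixed word extends to the right. A mixed word either ends with $0$, and then it is determined by a mixed word one letter shorter, or it ends at one of the $\nu$ non-zero letters of $U$. Hence $0\le\Delta H_U\le\nu$, and $|\Delta^2H_U|\le\nu$.

We construct cores $U_k$, integers $N_0<N_1<\cdots$ and a set $\cO'\subseteq\cO$ so that
\begin{itemize}
\item[(a)] $0\le r-\Delta^2H_{U_k}\le p_\cO$ everywhere;
\item[(b)] $p_{\cO'}(m)=r(m)-\Delta^2H_{U_k}(m)$ for $m\le N_k$.
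\end{itemize}
At step $k$, only the words of $\cO'$ of length at most $N_k$ have been chosen. We start with $U_0=z$, $N_0=1$ and any $r(1)$ letters of $\cO$. Given step $k$, let $W_1,\dots,W_s$ be the words of $\cW\cup\cO'$ of length at most $N_k$, and put
\[U_{k+1}=U_k\,S\,W_1\,S\cdots S\,W_s\,S\,U_k,\qquad S=0^{N_{k+1}}z\,0^{N_{k+1}}.\]
The number $\nu$ of non-zero letters of $U_{k+1}$ does not depend on $N_{k+1}$. Choose $N_{k+1}>N_k$ so that $r(m)\ge\nu$ and $p_\cO(m)-r(m)\ge\nu$ for all $m>N_{k+1}$. The languages $L(\{U_k\})$ and $L(\{U_{k+1}\})$ have the same mixed words of length at most $N_{k+1}$. So (a) holds for $k+1$, and it allows us to extend $\cO'$ so that (b) holds as well.

The limit $u$ of the words $U_k$ is recurrent. Its mixed factors of length at most $N_{k+1}$ are the mixed words of these lengths in $L(\{U_k\})$. Its other factors are exactly the words of $L(\cW\cup\cO')$, since each word of $\cW\cup\cO'$ occurs in $u$ between arbitrarily long blocks of zeros. By (b), $\Delta^2p_u=\Delta^2p_{L(\cW)}+r=\Delta^2f$, and so $p_u=f$. \epf

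\section{Variation of a complexity function}\label{s:var}

In this section we prove a restriction which holds for all infinite words.

\begin{theorem}\label{t:var}
There is an absolute constant $C$ such that for every infinite word $u$ and every $n\ge1$, with $M=2+p_u(5n)/n$, we have
\[V_{p_u}(n)\le CM\log M\qquad\text{and}\qquad\Delta p_u(n)\le CM\log M.\]
\end{theorem}

In particular, if $p_u(n)\le cn$ with $c\ge2$, then $\Delta p_u=O(c\log c)$, whereas the bound of \cite{Cas96} is cubic in $c$. If $p_u(n)=O(n^\alpha)$ with $\alpha>1$, then both quantities are $O(n^{\alpha-1}\log n)$.

The second inequality follows from the first, because
\begin{equation}\label{e:first}
\Delta p_u(n)\le\min_{n\le m<2n}\Delta p_u(m)+V_{p_u}(n)\le p_u(2n)/n+V_{p_u}(n).
\end{equation}
For $n\le6$, the first one follows from $V_{p_u}(n)\le4n\,p_u(2n)$. So we fix $n\ge7$.

\subsection{Markers and contexts}

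As in \cite{CFPZ}, take a new letter $z$, and let $L$ be the set of factors of the bi-infinite word $\cdots zzzu$. Every word of $L$ extends on both sides, and $p_L(m)=p_u(m)+m$. For $w\in L$ put
\[\mu(w)=\#\{(a,b):awb\in L\}-\#\{a:aw\in L\}-\#\{b:wb\in L\}+1,\]
where $a,b$ are letters. The sum of $\mu(w)$ over the words $w\in L$ of length $m-2$ is $\Delta^2p_L(m)=\Delta^2p_u(m)$. Call $w\in L$ \emph{relevant} if $n-2\le|w|\le2n-3$. It suffices to bound the sum of $|\mu(w)|$ over the relevant words.

Put $k=\lfloor(n-2)/5\rfloor\ge n/11$. In this section, a word of length at least $2k$ is called \emph{periodic} if it has a period at most $k$. By the theorem of Fine and Wilf \cite{Lo}, a periodic word has the same least period as each of its factors of length at least $2k$. This has two consequences. First, if two periodic words overlap in at least $2k$ letters, then their union is periodic. Second, a periodic word has exactly one periodic extension by a letter on each side.

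A \emph{left break} is a non-periodic word $av$, where $a$ is a letter and $v$ is periodic of length $3k$. \emph{Right breaks} $vb$ are defined symmetrically. Two occurrences of left breaks start more than $k$ positions apart. Indeed, otherwise the union of their periodic parts would be periodic and would contain the second break. The same holds for right breaks.

A \emph{context} is a pair $(X,Y)$ with $|X|=|Y|=2n$ and $XY\in L$. It \emph{extends} $(x,y)$ if $x$ is a suffix of $X$ and $y$ is a prefix of $Y$.

\begin{lemma}\label{l:mark}
There is a set $\cZ$ of at most $4p_L(5n)/k$ contexts such that
\begin{itemize}
\item[(a)] $\cZ$ contains every context $(X,Y)$ in which $Y$ begins with a left break;
\item[(b)] every relevant non-periodic word has a factorization $xy$ such that all contexts extending $(x,y)$ are in $\cZ$.
\end{itemize}
\end{lemma}
\pf For each context in which $Y$ begins with a left break, and each $0\le i<k$, choose a word of $L$ of length $5n$ in which $XY$ occurs after exactly $i$ letters. This word determines $i$, since only one left break starts in the corresponding range of $k$ positions. Hence it determines the context. So there are at most $p_L(5n)/k$ such contexts, and the same holds for right breaks.

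Now order the words of length $3k$ totally. For a context $(X,Y)$, consider the $k+1$ factors of length $3k$ of $XY$ which start at the first position of $Y$ and at the next $k$ positions. Call the context \emph{minimal} if these factors are distinct and the one at the first position of $Y$ is the least, or if the same holds with the previous $k$ positions instead of the next ones. For a random order, a given context is minimal with probability at most $2/(k+1)$. So we can fix an order with at most $2p_L(5n)/k$ minimal contexts.

Let $\cZ$ consist of the minimal contexts and of those in which $Y$ begins with a break. Let $w$ be relevant and non-periodic. If $w$ has a periodic factor of length $3k$, extend it to a maximal periodic factor of $w$. At one of its ends we find a break, and we cut $w$ where this break starts.

Otherwise, any $k+1$ consecutive factors of length $3k$ in $w$ are distinct. Cut $w$ at the start of an occurrence of its least factor of length $3k$. As $|w|\ge5k$, there are at least $k$ further occurrences of factors of length $3k$ in $w$ on one side of the cut. So every context extending this factorization is minimal. \epf

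\subsection{Counting and proof}

Let $\cZ(x,y)$ be the set of contexts of $\cZ$ which extend $(x,y)$. For $|x|,|y|<2n$ with $\cZ(x,y)\ne\emptyset$, put
\begin{align*}
\mu(x,y)={}&\#\{(a,b):\cZ(ax,yb)\ne\emptyset\}-\#\{a:\cZ(ax,y)\ne\emptyset\}\\
&-\#\{b:\cZ(x,yb)\ne\emptyset\}+1.
\end{align*}
In all other cases put $\mu(x,y)=0$.

\begin{lemma}\label{l:trees}
$\sum_{x,y}|\mu(x,y)|\le2\,\#\cZ\log_2\#\cZ$.
\end{lemma}
\pf For non-empty $S\subseteq\cZ$, consider the tree of prefixes of the words $Y$ with $(X,Y)\in S$. Let $\beta_S(y)$ be the number of children of $y$ minus one if $y$ is an inner vertex of this tree, and $0$ otherwise. Then $\beta_S(y)$ is monotone in $S$, and $\sum_y\beta_S(y)$ is the number of leaves minus one.

Fix $x$ with $|x|<2n$ and $S=\cZ(x,\varepsilon)\ne\emptyset$, where $\varepsilon$ is the empty word. The non-empty sets $S_a=\cZ(ax,\varepsilon)$ partition $S$; let $S_*$ be a largest one. Then
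\[\mu(x,y)=\sum_{S_a\ne S_*}\beta_{S_a}(y)-\bigl(\beta_S(y)-\beta_{S_*}(y)\bigr).\]
Both terms on the right are non-negative, and each of them sums over $y$ to at most $\#(S\setminus S_*)$. So $\sum_y|\mu(x,y)|\le2\,\#(S\setminus S_*)$. A class other than $S_*$ contains at most half of $S$. Hence a given context lies in $S\setminus S_*$ for at most $\log_2\#\cZ$ words $x$. \epf

\noindent{\sc Proof of Theorem~\ref{t:var}.} If $w=xy$ is as in Lemma~\ref{l:mark}(b), then $\mu(w)=\mu(x,y)$. So the non-periodic relevant words contribute at most $2\,\#\cZ\log_2\#\cZ$.

Let $w$ be relevant and periodic, and let $a_0w$ and $wb_0$ be its periodic extensions. Write $[v]=1$ if $v\in L$ and $[v]=0$ otherwise. Let $\rho(w)$ be the number of words $awb\in L$ with $a\ne a_0$ and $b\ne b_0$. Then
\[\mu(w)=\rho(w)-\sum_{a\ne a_0}\bigl([aw]-[awb_0]\bigr)-\sum_{b\ne b_0}\bigl([wb]-[a_0wb]\bigr)+\tau(w),\]
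where $\tau(w)=[a_0wb_0]-[a_0w]-[wb_0]+1\in\{-1,0,1\}$. Since words of $L$ extend on both sides, each of the two sums lies between $0$ and $\rho(w)$, and $\tau(w)=1$ implies $\rho(w)\ge1$. Thus $|\mu(w)|\le2\rho(w)$ if $\tau(w)\ne-1$, and $|\mu(w)|\le2\rho(w)+1$ in all cases.

A word $awb$ counted by $\rho(w)$ begins with a left break, so it is a prefix of $Y$ for some $(X,Y)\in\cZ$. This context determines it, since $w$ is the longest periodic word following the first letter of $Y$. Hence $\sum_w\rho(w)\le\#\cZ$.

If $\tau(w)=-1$, then $a_0w,wb_0\in L$ and $a_0wb_0\notin L$. So $awb_0\in L$ for some $a\ne a_0$, and we assign to $w$ the left break with which $aw$ begins. Suppose that two such words $w\ne w'$, with $|w|\le|w'|$, receive the same break. Then they have the same letter $a_0$, and $wb_0$ is a prefix of $w'$. So $a_0w'\in L$ gives $a_0wb_0\in L$, a contradiction. Hence at most $\#\cZ$ words have $\tau(w)=-1$.

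Altogether $V_{p_u}(n)\le\#\cZ\,(2\log_2\#\cZ+3)$, where $\#\cZ\le44\,(p_u(5n)/n+5)$. \epf

\subsection{Words of large variation}

By \eqref{e:first}, the following examples show that both bounds of Theorem~\ref{t:var} have the right order.

\begin{proposition}\label{p:sharp}
(a) For each $h\ge2$ there is a word $u$ with $p_u(n)=O(2^hn)$, with an absolute constant, and $\Delta p_u(n)\ge(h-1)2^{h-1}$ for infinitely many $n$.

(b) For each $\alpha>1$ there are a word $u$ and $c>0$ with $p_u(n)=O(n^\alpha)$ and $\Delta p_u(n)\ge c\,n^{\alpha-1}\log n$ for infinitely many $n$.
\end{proposition}
\pf Let $\varphi_t$ replace each letter $a\in\{1,2\}$ by $a0^{t-1}$. Define the block
\[B(t,h)=\prod_{v\in\{1,2\}^h}\varphi_t(v)\,0^{ht}\,\varphi_t(v)\,0^{ht},\]
of length $4ht2^h$. Let $u=B(t_1,h_1)B(t_2,h_2)\cdots$, where $t_{j+1}$ exceeds the total length of the first $j$ blocks. For (a) take $h_j=h$. For (b) let $h_j$ increase fast, and take $t_j=\lceil2^{h_j/(\alpha-1)}/h_j\rceil$, so that $2^{h_j}=\Theta((h_jt_j)^{\alpha-1})$.

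Consider the words $\varphi_t(v_{i+2}\cdots v_h)\,0^{ht}\,\varphi_t(v_1\cdots v_i)$ with $0\le i\le h-2$. They are $(h-1)2^{h-1}$ distinct factors of $B(t,h)$ of length $(2h-1)t$, and each can be followed by both values of $v_{i+1}$. This gives the lower bounds.

At most $2n+1$ factors of length $n$ contain fewer than two non-zero letters. The others start in the first $j$ blocks, where $j$ is the largest index with $t_j<n$, and fewer than $n$ of them start before block $j$. Write $t=t_j$ and $h=h_j$. If $n\ge ht$, then at most $4\cdot2^hn$ factors start in block $j$. If $n<ht$, then such a factor has all its non-zero letters in one word $\varphi_t(v)$, which leaves at most $n2^{n/t+2}$ possibilities. So $p_u(n)=O(n2^{\min(h,n/t)})$, which proves (a). For (b), use in addition that $2^x/x^{\alpha-1}=O(2^h/h^{\alpha-1})=O(t^{\alpha-1})$ for $1\le x\le h$. \epf

\section{Polynomial complexity}\label{s:poly}

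This section is devoted to the main result.

\begin{theorem}\label{t:main}
Let $\alpha>2$, $a>0$ and $\varepsilon=4^{2-\alpha}/200$. Let $f=O(n^\alpha)$ be an integer function, and put $\psi(n)=f(n)-an^\alpha$.
\begin{itemize}
\item[(i)] If $V_\psi(n)\le\varepsilon an^{\alpha-1}$ for all large $n$, then $f$ is attained. So is $f+p_{L(\cV)}$, for every set $\cV$ of cores.
\item[(ii)] If $f$ is ultimately equal to the complexity of some infinite word, then $V_\psi(n)=O(n^{\alpha-1}\log n)$.
\end{itemize}
\end{theorem}

Part (ii) follows from Theorem~\ref{t:var}. For (i), we use doubles to produce the downward steps of $\Delta f$, and optional fresh cores to make up the remaining difference. Put $g(m)=am^{\alpha-2}$. Fix a large integer $K\ge400\cdot2^{\alpha-2}$, and put $\eta=1/(52K^2)$.

\subsection{The background and the fresh cores}

We first choose a closed set $\cC$ of cores over $\{0,1\}$ with
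\[\gamma_\cC(m)\sim\eta\,g(m).\]
Let $r$ be the integer with $r-1<\alpha-2\le r$. Take all cores with at most $r$ ones; only $O(m^{r-1})=o(g(m))$ of them have length at most $m$. For each large $m$, add $\lfloor\eta g(m)\rfloor-\lfloor\eta g(m-1)\rfloor$ of the $\binom{m-2}{r-1}$ cores of length $m$ with $r+1$ ones. This is possible when $\eta a<1/r!$, which holds for large $K$.

Take two disjoint sets $X$ and $Y$ of $K$ new letters each. Below, $x,x'\in X$, $y,y'\in Y$, $C\in\cC$ and $i,j\ge0$. Let $\cB$ be the closed set of all cores which are factors of the words
\[x0^iyC,\qquad yC0^ix,\qquad Cy0^ix,\qquad yCy'.\]
Its elements have one of twelve shapes: these four, and $x$, $y$, $C$, $yC$, $Cy$, $x0^iy$, $y0^ix$, $C0^ix$. An element is determined by its shape, its length, at most two letters of $X\cup Y$ and at most one word of $\cC$. Hence, for large $m$,
\begin{equation}\label{e:B}
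p_\cB(m)\le12K^2(\gamma_\cC(m)+1)\le g(m)/4.
\end{equation}

Call the words $Z=yCy'$ \emph{centres}. The words
\[x0^iZ,\qquad Z0^jx,\qquad x0^iyC0^jx'\]
form three disjoint families of fresh cores. The word $x0^iZ0^jx$ is a double, with fresh prefix $x0^iZ$ and fresh suffix $Z0^jx$. We use the first two families to make doubles, and we let $\cO$ be the third. Counting only the words $C$ with $|C|\le m/2$, we get for large $m$
\begin{equation}\label{e:O}
p_\cO(m)\ge K^3\gamma_\cC(\lfloor m/2\rfloor)\,m/3\ge2m\,g(m).
\end{equation}

\subsection{Choice of doubles and proof}

Let $m_0$ be a large power of $2$. Put $D(m)=\lceil|\Delta^2\psi(m)|\rceil$ for $m\ge m_0$, and $D(m)=0$ for $m<m_0$. Since $\alpha>2$, the sum of $D$ over $[n,2n)$ is at most $2\varepsilon an^{\alpha-1}$ for $n\ge m_0$. Summing over dyadic intervals gives
\begin{equation}\label{e:D}
\sum_{m\le d}D(m)\le4\varepsilon\,d\,g(d).
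\end{equation}

\begin{lemma}\label{l:greedy}
There is a set $\cW$ of doubles $x0^iZ0^jx$, containing exactly $D(d)$ words of each length $d$, such that no fresh core is used twice, and the number $P(b)$ of fresh cores of length $b$ which are used is at most $g(b)+2$ for every $b$.
\end{lemma}
\pf We choose the doubles one at a time, in order of increasing length. Call a length $b$ \emph{full} if at least $g(b)$ fresh cores of that length have been used so far. It suffices to find, at each step, a double of the required length $d\ge m_0$ whose two fresh cores are unused and have lengths which are not full.

Consider the triples $(x,Z,b)$ with $|Z|\le d/4$ and $b$ an integer in $[d/2,3d/4]$. Each defines a double of length $d$, whose fresh prefix has length $b$ and whose fresh suffix has length $d+|Z|-b\in[d/4,3d/4]$. The number of pairs $(x,Z)$ is
\[T=K^3\gamma_\cC(\lfloor d/4\rfloor-2)\ge K4^{2-\alpha}g(d)/60\ge3K\varepsilon\,g(d),\]
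and there are at least $Td/5$ triples.

By \eqref{e:D}, at most $8\varepsilon d\,g(d)$ fresh cores have been used. Each of them belongs to at most one triple, so they exclude at most $8Td/(3K)\le Td/20$ triples. The number of full lengths in $[d/4,d]$ is at most $8\varepsilon d\,g(d)/g(d/4)=d/25$, and each of them excludes at most $2T$ triples. Since $1/20+2/25<1/5$, some triple remains. \epf

\noindent{\sc Proof of Theorem~\ref{t:main}(i).} By Lemma~\ref{l:double}, we have $\Delta^2p_{L(\cB\cup\cW)}=p_\cB+P-D$, and adding a subset $\cO'\subseteq\cO$ adds $p_{\cO'}$. So the function $r$ of Lemma~\ref{l:link} is
\[r=(\Delta^2f+D)-p_\cB-P.\]
We have $\Delta^2(am^\alpha)\sim\alpha(\alpha-1)g(m)$ with $\alpha(\alpha-1)>2$, and $|\Delta^2\psi(m)|\le\varepsilon m\,g(m)$ for large $m$. So for large $m$
\[2g(m)\le\Delta^2f(m)+D(m)\le m\,g(m).\]
By \eqref{e:B} and Lemma~\ref{l:greedy}, $\frac34g(m)-2\le r(m)\le m\,g(m)$. Together with \eqref{e:O}, this shows that $r$ and $p_\cO-r$ tend to infinity. Hence $f$ is attained.

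For the last assertion, rename the non-zero letters of $\cV$ so that they are new, and add $\cV$ to $\cB\cup\cW$. This adds $p_{L(\cV)}-1$ to the complexity, so replacing $f$ by $f+p_{L(\cV)}$ leaves $r(m)$ unchanged for large $m$. \epf

\begin{remark}
The order of neither bound can be improved. For (ii) this follows from Proposition~\ref{p:sharp}. For (i), note that every word over an alphabet $\Sigma$ satisfies $\Delta p_u(n+1)\le\#\Sigma\cdot\Delta p_u(n)$, since a factor has no more right extensions than any of its suffixes. Given $\omega(n)\to\infty$, let $\Delta\psi$ vanish outside a very sparse set, along which $\Delta\psi(n)/n^{\alpha-1}$ tends to infinity slowly. Then $V_\psi(n)\le\omega(n)n^{\alpha-1}$ for large $n$, but for no $a>0$ is $\lfloor an^\alpha+\psi(n)\rfloor$ ultimately a complexity function.
\end{remark}

\section{Differences of complexity functions}\label{s:diff}

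When two complexity functions are compared, the logarithmic gap disappears: Theorem~\ref{t:var} and monotonicity are the only restrictions on their difference.

\begin{theorem}\label{t:diff}
Let $\alpha>2$, and let $f$ be an integer function. There are infinite words $u,u'$ of complexity $O(n^\alpha)$ with $f(n)=p_u(n)-p_{u'}(n)$ for all large $n$ if and only if
\[\sum_{m\le n}|\Delta f(m)|=O(n^\alpha)\qquad\text{and}\qquad V_f(n)=O(n^{\alpha-1}\log n).\]
The two words can be chosen recurrent.
\end{theorem}
\pf Necessity follows from Theorem~\ref{t:var} and from $\Delta p_u\ge0$. For sufficiency we construct padded languages $L^+$ and $L^-$ of complexity $O(n^\alpha)$ such that $\psi=f-p_{L^+}+p_{L^-}$ has $V_\psi(n)=O(n^{\alpha-1})$. Then, for large $a$, Theorem~\ref{t:main}(i) shows that both
\[\lfloor an^\alpha\rfloor+\psi(n)+p_{L^+}(n)\qquad\text{and}\qquad\lfloor an^\alpha\rfloor+p_{L^-}(n)\]
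are attained, and their difference is $f$. Below, $\|\cdot\|$ is the $\ell^1$ norm.

\smallskip
\emph{Decomposition into boxes.} For each large $n=2^k$, let $s_n$ be equal to $\Delta f$ on $[n,2n)$ and to $0$ elsewhere. Then $\|s_n\|=O(n^\alpha)$. Also $\max|s_n|\le\|s_n\|/n+V_f(n)$, so $\|\Delta s_n\|=O(kn^{\alpha-1})$. Put
\[h=\lceil k(\alpha-2)/2\rceil,\qquad T=\lfloor n/(10h)\rfloor,\qquad H=(h-3)2^{h-1}.\]
The restriction of $s_n$ to an interval $I=[jT,(j+1)T)$ equals
\[s_n(jT)\,\mathbf 1_I+\sum_{jT<b<(j+1)T}\Delta s_n(b)\bigl(\mathbf 1_{[b,(j+2)T)}-\mathbf 1_{[(j+1)T,(j+2)T)}\bigr).\]
So $s_n$ is a combination of $O(n)$ indicators of intervals $[b,b+t)$ with $T\le t\le2T$ and $n-T<b\le2n+T$. The absolute values of the coefficients sum to $O(\|\Delta s_n\|+\|s_n\|/T)=O(kn^{\alpha-1})$.

Round the coefficients towards zero to multiples of $H$. Up to an error of norm $O(nH)=O(n^{\alpha-1})$, the function $\Delta s_n$ becomes a sum of $O(n^{\alpha-1}/2^h)$ terms $\pm H(\delta_b-\delta_{b+t})$, possibly repeated. We call these terms \emph{boxes}.

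\smallskip
\emph{The words for one box.} Put $q=b-1-(h-2)t\ge n/2$, $R=\lceil\alpha\rceil$ and $\theta=n/(4R+4)$. A \emph{label} is a choice of one integer in each interval $[2i\theta,(2i+1)\theta)$ for $1\le i\le R$. There are at least $\lfloor\theta\rfloor^R$ labels, so the boxes can be given distinct labels. Labels at different scales $n$ are automatically distinct.

For $h'\in\{h-1,h\}$, the \emph{family of order $h'$} of the box consists of one core $W_v$ for each $v\in\{1,2\}^{h'}$. This core has the letters of $v$ at the positions $-(h'-1)t,\dots,-t,0$, and again at the positions $q,q+t,\dots,q+(h'-1)t$. It has the letter $3$ at the positions of the label, and zeros elsewhere. Its length is at most $3n$.

Call a factor of a word $0^iW_v0^j$ \emph{crossing} if it covers the positions $0$ and $q$. A crossing factor determines the label and its own position. If it sees $i$ letters of $v$ on the left and $j$ on the right, then it can be filled in $N(i,j)=2^{\min(i+j,h')}$ ways. Put $N(i,j)=0$ when $ij=0$, and let
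\[E(i,j)=N(i,j)-N(i-1,j)-N(i,j-1)+N(i-1,j-1).\]
Then the number of crossing factors of length $m$ of the family is
\[\sum_{1\le i,j\le h'}E(i,j)\,(m-\ell_{i+j}+1)_+,\qquad\ell_r=q+1+(r-2)t.\]
The coefficients with $i=1$ or $j=1$ are non-negative, and their sum is $O(2^h)$. For $i,j\ge2$ and $r=i+j$, the coefficient is $2^{r-2}$ if $r\le h'$, it is $-2^{h'-1}$ if $r=h'+1$, and it is $0$ otherwise. So, up to an error of norm $O(2^h)$, the second difference of the count is
\[A_{h'}=\sum_{r=4}^{h'}(r-3)2^{r-2}\delta_{\ell_r}-(h'-2)2^{h'-1}\delta_{\ell_{h'+1}}.\]
Since $\ell_h=b$, we obtain
\[A_h-A_{h-1}=H(\delta_b-\delta_{b+t})-2^{h-1}\delta_{b+t}.\]

\smallskip
\emph{The two languages.} For each positive box, give its family of order $h$ to $L^+$ and its family of order $h-1$ to $L^-$. For each negative box, do the opposite. Let $L^\pm$ be the padded language of these families together with the closed set $\cB^\pm$ of all their non-crossing factors which are cores. Then $L^\pm$ is the disjoint union of $L(\cB^\pm)$ and of the sets of crossing factors of its families.

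By the computation above, the crossing factors at scale $n$ contribute $\Delta s_n$ to $\Delta^2(p_{L^+}-p_{L^-})$, up to an error of norm $O(n^{\alpha-1})$ supported in $[n/2,3n]$. A family at scale $n$ has at most $2^hm$ crossing factors of length $m$, and none if $m\le n/2$. So $L^\pm$ has $O(m^\alpha)$ crossing factors of length $m$.

It remains to count the cores of $\cB^\pm$ with at least two non-zero letters. Each family gives $O(2^h)$ cores containing a $3$. So scale $n$ gives $O(n^{\alpha-1})$ of them, with lengths in $[\theta,3n]$. The other cores are determined by $t$ and by a binary word of length at most $h$. Scale $n$ gives $O(T2^h)=O(n^{\alpha/2})$ of these, with lengths in $[T,n]$. Hence the number of cores of $\cB^\pm$ with length in $[m,2m)$ is
\[O\bigl(m^{\alpha-1}+(m\log m)^{\alpha/2}\bigr)=O(m^{\alpha-1}).\]
By \eqref{e:closed}, $p_{L^\pm}(m)=O(m^\alpha)$ and $V_\psi(m)=O(m^{\alpha-1})$, as required. \epf

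\section{Intermediate growth}\label{s:int}

Call a positive function $g$ a \emph{gauge} if $g(n)\to\infty$ and the ratio $g(n+1)/g(n)$ is ultimately non-increasing and tends to $1$. Examples are $\log(n+1)$, $n^\beta$ for $\beta>0$, $n^{\log n}$, and $\exp(n^\beta)$ for $0<\beta<1$.

\begin{theorem}\label{t:int}
If $f$ is an integer function with $\Delta^2f=\Theta(g)$ for some gauge $g$, then $f$ is attained.
\end{theorem}

The proof needs a closed set with few cores, whose padded language is nevertheless large.

\begin{lemma}\label{l:beta}
For every gauge $g$ there is a closed set $\cC$ of cores over $\{0,1\}$ such that $\gamma_\cC(n)\le g(n)$ and $p_{L(\cC)}(n)\ge g(n)/e$ for all large $n$.
\end{lemma}
\pf For $1<\beta\le2$, call a binary word $w_1\cdots w_n$ \emph{$\beta$-admissible} if $\sum_{i>j}w_i\beta^{j-i}<1$ for all $0\le j<n$. Its \emph{value} is $\sum_iw_i\beta^{-i}$. Each word $w$ has a threshold $\beta(w)\in[1,2)$ such that $w$ is $\beta$-admissible exactly when $\beta>\beta(w)$. Passing to a factor does not increase the threshold, and $\beta(w)>1$ if $w$ contains two ones. We need two counts.

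First, there are at least $\beta^n$ admissible words of length $n$. Indeed, the greedy expansion of any $x\in[0,1)$ gives one with value in $(x-\beta^{-n},x]$.

Second, there are at most $\beta^{n-1}(\beta-1)$ admissible cores of length $n\ge2$. Their values lie in $[\beta^{-1}+\beta^{-n},1)$. If two of them first differ at a position $j$, then $j<n$. The one with $0$ at this position gets less than $\beta^{-j}$ from the positions $j,\dots,n$, while the other gets at least $\beta^{-j}+\beta^{-n}$. So the values are more than $\beta^{-n}$ apart, and the bound follows.

After changing finitely many values, we may assume that $g\ge1$ and that $g$ is non-decreasing. We construct $\cC$ length by length, together with numbers $2=b_0\ge b_1\ge\cdots>1$. The candidates at length $n$ are the cores $w$ of this length with $\beta(w)<b_{n-1}$. If there are at most $\lfloor g(n)\rfloor-\gamma_\cC(n-1)$ of them, we take them all and put $b_n=b_{n-1}$. Otherwise we call $n$ \emph{critical}. We then take exactly this number of candidates, with the smallest thresholds, and we let $b_n$ be the least threshold of the remaining ones.

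The set $\cC$ is closed, $\gamma_\cC(n)\le g(n)$, and $L(\cC)$ contains all $b_n$-admissible words of length $n$. Writing $p=p_{L(\cC)}$, we get $b_n^n\le p(n)\le1+ng(n)$. So $b_n\to1$, and there are infinitely many critical lengths.

Let $n$ be large, and let $m\le n$ be the last critical length. Put $b=b_m=b_n$, $\rho=g(m)/g(m-1)>1$ and $j=n-m+1$. More than $g(m)-g(m-1)$ cores of length $m$ have threshold at most $b$. The second count, with $\beta$ decreasing to $b$, gives
\begin{equation}\label{e:b}
b^{m-1}(b-1)\ge g(m-1)(\rho-1).
\end{equation}
Fix $m_1$ with $g(m_1)\ge2$ beyond which the ratios of $g$ are non-increasing. For large $m$ we have $\rho^{m_1}\le2$, and so $g(m-1)\ge g(m_1)\rho^{m-1-m_1}\ge\rho^{m-1}$. Thus \eqref{e:b} implies $b\ge\rho$. We also have $g(n)\le g(m)\rho^{j-1}$.

If $j\ge\rho/(\rho-1)$, then Bernoulli's inequality gives $(b/\rho)^j\ge(b-1)/(\rho-1)$. By \eqref{e:b},
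\[p(n)\ge b^{m-1}b^j\ge g(m-1)\rho^j\ge g(n).\]
Otherwise $j-1<1/(\rho-1)$, so $\rho^{j-1}\le e$. As $\gamma_\cC(m)=\lfloor g(m)\rfloor$, we get $g(n)\le e\,g(m)\le e\,(1+\gamma_\cC(m))\le e\,p(n)$. \epf

\noindent{\sc Proof of Theorem~\ref{t:int}.} After rescaling $g$, we have $g\le\Delta^2f\le Ag$ from some point on, for a constant $A\ge1$. Take a set $X$ of $K\ge40A$ new letters, and apply Lemma~\ref{l:beta} to the gauge $g/(6K)$. The set
\[\cB=\cC\cup X\cup\{x0^iC,\ C0^ix: x\in X,\ C\in\cC,\ i\ge0\}\]
is closed, and $p_\cB(m)\le3K\gamma_\cC(m)\le g(m)/2$ for large $m$. The set
\[\cO=\{xwx':x,x'\in X,\ w\in L(\cC)\}\]
consists of fresh cores, and $p_\cO(m)\ge Kg(m-2)/(6e)\ge2Ag(m)$ for large $m$. The function $r=\Delta^2f-p_\cB$ ultimately lies between $g/2$ and $Ag$. So Lemmas~\ref{l:double} and~\ref{l:link} apply. \epf

Recall that a \emph{logarithmico-exponential} function is built from $x$ and real constants by arithmetic operations, $\exp$ and $\log$. These functions are ultimately monotone, and their derivatives belong to the same class \cite{Ha}. For such functions there is a threshold at quadratic growth.

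\begin{corollary}\label{c:hardy}
Let $F$ be logarithmico-exponential, with $F(x)/x\to\infty$ and $\log F(x)=o(x)$.
\begin{itemize}
\item[(i)] If $F(x)/x^2\to\infty$, then $\lfloor F(n)\rfloor$ is attained.
\item[(ii)] If $F(x)=o(x^2/\log x)$, then no infinite word has complexity $\lfloor F(n)\rfloor$ for all large $n$.
\end{itemize}
\end{corollary}
\pf (i) By l'H\^opital's rule, $F''\to\infty$. The function $F'''/F''$ is ultimately positive and monotone. Its limit is $0$, since otherwise $F$ would grow at least exponentially. So $F''$ is ultimately a gauge, and $\Delta^2\lfloor F\rfloor(n)\sim F''(n)$. Theorem~\ref{t:int} applies.

(ii) Suppose that $p=\lfloor F\rfloor$ is ultimately a complexity function. Theorem~\ref{t:var} gives $V_p(n)=o(n)$, and hence $\sum_{m\le x}|\Delta^2p(m)|=o(x)$.

On the other hand, $F'$ ultimately increases to infinity and $F''$ decreases to $0$. For large $k$, let $I_k$ be the interval where $k+\frac14\le F'\le k+\frac34$, and let $x_k$ be its right end. The lengths of the $I_k$ tend to infinity, and each $I_k$ is at least as long as the gap before it. So these intervals cover at least $x_k/2-O(1)$ of $[0,x_k]$, and $k=o(x_k)$.

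If $p$ is affine on five consecutive integers $m,\dots,m+4$, then its slope $\sigma$ is an integer and $|F(m+4)-F(m)-4\sigma|<1$. So $|F'-\sigma|<\frac14$ somewhere in $[m,m+4]$, which is impossible inside $I_k$. Therefore $\sum_{m\le x_k}|\Delta^2p(m)|\ge x_k/9$ for large $k$, a contradiction. \epf

For example, every integer-valued polynomial of degree at least $3$ with positive leading coefficient is attained. So are $\lfloor n^2\log\log n\rfloor$, $\lfloor n^{\log n}\rfloor$ and $\lfloor\exp(n/\log n)\rfloor$. The functions $\lfloor n\log n\rfloor$ and $\lfloor n^{3/2}\rfloor$ are not, although their growth rates are those of complexity functions \cite{GMZ1}.

\section{Conclusion}

Our results do not characterize all complexity functions. For a single word, the range of variations between $n^{\alpha-1}$ and $n^{\alpha-1}\log n$ contains both attained and unattained functions, so a full description there needs more than the size of the variation. Our words are recurrent, but they are not uniformly recurrent, and their alphabet depends on the function.

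The main open case is that of quadratic and lower complexity, where Theorem~\ref{t:var} holds but our constructions have no room. In the linear case, that theorem says that $p_u$ is piecewise linear, with bounded integer slopes and a bounded number of corners in each interval $[n,2n)$. Which positions of the corners can occur?

\end{document}
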